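# Quantum simulation of Burgers flow at arbitrary Reynolds number: Non-perturbative readout and optimal complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-point functions of a Burgers flow can be read from a quantum state that encodes its Cole–Hopf field, but the known method holds only in a perturbative regime. We remove this restriction. Given an oracle for the initial velocity, our algorithm estimates the $n$-point function to accuracy $\epsilon$, in units of the maximal initial speed, with $\tilde{\mathcal O}(n^3/\epsilon)$ queries and gates. The query count is independent of the Reynolds number, the time, the box size, the grid, and the ensemble size. Its dependence on $\epsilon$ is optimal up to logarithms, and classical algorithms need $\Omega(1/\epsilon^2)$ queries. If the input is instead the amplitude-encoded Cole–Hopf field, the perturbative approximation can still be removed, but the worst-case cost must grow exponentially with the Reynolds number. We determine the rate of this growth in the limit of small $\epsilon$.

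## I. Introduction

Fluid dynamics is among the most discussed applications of fault-tolerant quantum computing, and nonlinearity is its main obstacle. Carleman linearization is efficient when dissipation dominates [1], while lower bounds limit the simulation of some fluid models [2]. Little is known about the cost of obtaining statistical quantities of a strongly nonlinear flow.

The one-dimensional Burgers equation [3] is a natural test case, because the Cole–Hopf transformation [4] turns it into a heat equation for a field $\psi$. Uchida, Miyamoto, Yamazaki, Fujisawa, and Yoshida [5] evolved a state encoding $\partial_x\psi$ and measured multi-point functions of the velocity $u=-2\nu\partial_x\psi/\psi$. They replaced the denominator by a known background, or expanded it to first order, which leaves a bias that is controlled only at small Reynolds number. They asked whether large Reynolds numbers can be reached, and whether random forcing and other nonlinearities can be included.

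Several works have followed. Goldack et al. [6] measured moments of a velocity field that is already encoded in a state. Jin and Liu [7] gave protocols for reading point values and gradients from a Cole–Hopf state at any strength of nonlinearity. Closest to the present work, Ye, Ma, and Chen [8] determined the query complexity of the energy-loss rate for the inviscid equation on a fixed interval. They showed that the energy is Lipschitz in the maximum norm of the velocity potential, an estimate that we extend below. For velocity queries they assume Hölder-continuous data and count queries only. Their theorems do not cover viscosity, multi-point functions, ensembles, or state-preparation unitaries.

Here we give an algorithm for all multi-point functions at every Reynolds number. It learns the initial potential on a short interval, integrates the heat equation there with a controlled *relative* error, and averages over intervals and realizations at several resolutions. Its cost is $\tilde{\mathcal O}(n^3/\epsilon)$ in both queries and gates, Eq. (23). We also answer the question of Ref. [5] for the oracle used there: a non-perturbative readout exists, and its optimal cost is exponential in the Reynolds number, with the rate given in Eqs. (29) and (30). All results are analytic.

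Section II collects the properties of the flow that we need, and Sec. III constructs the algorithm. Section IV gives the total complexity, the lower bounds, and generalizations. We conclude in Sec. V.

## II. Burgers flow

### A. Burgers equation and velocity potential

We study

$$\partial_tu+u\partial_xu=\nu\partial_x^2u \tag{1}$$

at a time $t>0$, with an $L$-periodic initial field satisfying $|u_0|\le U$. We define ${\rm Re}:=UL/\nu$. The case $\nu=0$ is allowed and means the vanishing-viscosity solution. We work on the real line, so the mean of $u_0$ need not vanish.

Write $u=\partial_x\phi$. The field $\psi=e^{-\phi/2\nu}$ obeys $\partial_t\psi=\nu\partial_x^2\psi$. With $\sigma:=\sqrt{2\nu t}$, this gives

$$\phi(x,t)=S_{t,\sigma}\phi_0(x):=-\frac{\sigma^2}{t}\ln\int\frac{dy}{\sqrt{2\pi}\,\sigma}\exp\left[-\frac{(x-y)^2/2+t\phi_0(y)}{\sigma^2}\right]. \tag{2}$$

At $\sigma=0$ it becomes the Hopf–Lax formula $\min_y[(x-y)^2/2t+\phi_0(y)]$. The natural length of the problem is

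$$\ell:=\max(Ut,\sigma). \tag{3}$$

We use three properties of $S=S_{t,\sigma}$. First, it preserves order and commutes with adding constants, so

$$\|S\phi_0-S\tilde\phi_0\|_\infty\le\|\phi_0-\tilde\phi_0\|_\infty . \tag{4}$$

Taking $\tilde\phi_0$ to be a translate of $\phi_0$ gives $|u|\le U$.

Second, the positive part of the velocity gradient is bounded. Regard the normalized integrand of Eq. (2) as a probability density for $y$. Then $u=\mathbb E[x-y]/t=\mathbb E[u_0(y)]$, and differentiating both expressions gives

$$\partial_xu=\frac1t\left(1-\frac{{\rm Var}(y)}{\sigma^2}\right)=\frac{{\rm Cov}(u_0(y),y)}{\sigma^2}. \tag{5}$$

The first form is at most $1/t$, which is Oleinik's bound [9]. If it is positive, then ${\rm Var}(y)<\sigma^2$, and the second form is at most $U/\sigma$. Hence

$$\partial_xu\le U/\ell . \tag{6}$$

For $\sigma=0$ this holds in the sense of distributions, by taking the limit.

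Third, $S$ is continuous in its parameters. The stochastic control representation of Eq. (2) is [10]

$$S_{t,\sigma}\phi_0(x)=\inf_v\mathbb E\left[\phi_0\Big(x+\sigma W_1-t\int_0^1v_s\,ds\Big)+t\int_0^1\frac{v_s^2}{2}\,ds\right], \tag{7}$$

where $W$ is a Brownian motion and $v$ is adapted to it. The optimal control is the fluid velocity along the path, so we may impose $|v|\le U$. Using the same control for two sets of parameters yields

$$\|S_{t,\sigma}\phi_0-S_{t',\sigma'}\phi_0\|_\infty\le U|\sigma-\sigma'|+\tfrac32U^2|t-t'|. \tag{8}$$

### B. Statistical quantities and their stability

For $F\in C^2([-1,1]^n)$ with $|F|\le1$ and separations $r_1,\dots,r_n$, we want

$$P_F:=\Big\langle\,\overline{F\big(u(x+r_1,t)/U,\dots,u(x+r_n,t)/U\big)}\,\Big\rangle . \tag{9}$$

The bar averages over $x$. The brackets average over $N_{\rm en}\ge1$ initial conditions $u_0^{(\alpha)}$. The cost will depend on $F$ through

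$$\Lambda:=1+\sum_i\|\partial_iF\|_\infty+\sum_{i,j}\|\partial_i\partial_jF\|_\infty . \tag{10}$$

The product of the arguments gives the $n$-point function $P^{(n)}/U^n$, with $\Lambda=n^2+1$. Its value at zero separation is the moment $I^{(n)}/U^n$. Structure functions of any order at least two are also of this form. We assume that $F$ can be evaluated to accuracy $\eta$ with $n\,{\rm polylog}(n\Lambda/\eta)$ gates, as in these examples.

From now on we use units with $U=\ell=1$, unless these symbols are displayed. Then $t,\sigma\le1$. On a unit interval, Eq. (6) bounds the total increase of $u$ by 1. Since $|u|\le1$, its total variation there is at most 4.

This bound makes the statistics insensitive to errors in the potential, even in the presence of shocks. Let $u_i,v_i:[0,1]\to[-1,1]$ have total variation at most 4, and suppose that

$$\left|\int_0^x(u_i-v_i)\,dy\right|\le\delta\qquad(0\le x\le1,\ 1\le i\le n). \tag{11}$$

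Write $F(\boldsymbol u)-F(\boldsymbol v)=\sum_iG_i\,(u_i-v_i)$, where $G_i=\int_0^1\partial_iF(\boldsymbol v+s(\boldsymbol u-\boldsymbol v))\,ds$. We have $|G_i|\le\|\partial_iF\|_\infty$, and the total variation of $G_i$ is at most $4\sum_j\|\partial_i\partial_jF\|_\infty$. Integration by parts gives

$$\left|\int_0^1\big[F(\boldsymbol u)-F(\boldsymbol v)\big]dx\right|\le4\Lambda\delta . \tag{12}$$

Averaging over the position of the interval, we find for two flows obeying $|u|\le U$ and Eq. (6) that

$$|P_F-\tilde P_F|\le\frac{8\Lambda}{U\ell}\,\|\phi(\cdot,t)-\tilde\phi(\cdot,t)\|_\infty . \tag{13}$$

For the energy at $\nu=0$, this is the argument of Ref. [8].

## III. Quantum algorithm

We divide the box into $N_x=2^{n_x}$ cells of width $\Delta x$ and take $u_0$ to be constant on each cell. By Eqs. (4) and (13), replacing a general $u_0$ by its cell averages changes $P_F$ by at most $8\Lambda\Delta x/\ell$. The input is the oracle

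$$O_u|\alpha,j\rangle|z\rangle=|\alpha,j\rangle|z\oplus u^{(\alpha)}_{0,j}\rangle . \tag{14}$$

The symbol $\tilde{\mathcal O}$ hides logarithmic factors. In gate counts it also hides a polynomial in the word length of the input, which includes $n_x$ and $\log N_{\rm en}$.

Our quantum tool is mean estimation [11]. If a circuit outputs a random number in $[-1,1]$, its mean can be estimated to error $\eta$, with failure probability $p$, by $\mathcal O(\eta^{-1}\log(1/p))$ calls to the circuit and its inverse.

At a resolution $h=2^{-m}\le1/4$, unrelated to $\Delta x$, we compute the average of $F$ over one unit interval in three steps:

- loading the initial potential near the interval (Sec. III A);
- integrating the heat equation (Sec. III B);
- retrieving a velocity field of bounded variation (Sec. III C).

Section III D combines different resolutions to obtain $P_F$.

### A. Loading the initial potential

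Set $\rho:=\lceil4\sqrt{\ln(1/h)}\rceil$, and let $R$ be the smallest power of two with $R\ge1+2\rho$. We take a window of length $R$ that extends at least $\rho$ beyond both ends of the unit interval. It carries the points $y_j=y_0+jh$ for $0\le j\le M:=R/h$, which include the ends of the unit interval. An additive constant in $\phi$ is immaterial, so we set $\phi_0(y_0)=0$.

Repeated bisection of the window gives $D=1+\log_2M$ levels of dyadic intervals. On each interval, of length $w$, we estimate the mean of $u_0$ to error $h/(Dw)$, with failure probability $p/2M$. The sampling circuit chooses a point of the interval uniformly from a sufficiently fine mesh, computes its cell index, and calls $O_u$.

Every $[y_0,y_j]$ is a disjoint union of at most $D$ dyadic intervals. Summing their estimated integrals gives numbers $\hat\phi_j$ with

$$\max_j|\hat\phi_j-\phi_0(y_j)|\le h \tag{15}$$

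with probability at least $1-p$. A level contains $R/w$ intervals, each costing $\mathcal O((Dw/h)\log(M/p))$ queries. This step therefore makes

$$\mathcal O\big(M\log^2M\,\log(M/p)\big)\ \textit{queries to }O_u \tag{16}$$

and uses $\tilde{\mathcal O}(M)$ other gates.

### B. Integration of the heat equation

Suppose that $|\hat\phi_j-\phi_0(y_j)|\le\delta$ for all $j$. We first round $t$ and $\sigma$ up to positive multiples of $h$. By Eq. (8) this changes the solution by at most $5h/2$. We now have $h\le t,\sigma\le1$, whatever the original viscosity was.

Consider the discrete version of Eq. (2),

$$\Phi(x):=-\frac{\sigma^2}{t}\ln\sum_{j\in\mathbb Z}\frac{h}{\sqrt{2\pi}\,\sigma}\exp\left[-\frac{(x-y_j)^2/2+t\phi_0(y_j)}{\sigma^2}\right]. \tag{17}$$

Shifting $j$ shows that $|\Phi(x\pm h)-\Phi(x)|\le h$. The first form of Eq. (5) also applies to a sum and gives $\Phi''\le1/t\le1/h$. Thus $\Phi(x\pm h)\le\Phi(x)\pm h\Phi'(x)+h/2$, and so $|\Phi'|\le3/2$.

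The integral in Eq. (2) is the average over $s\in[0,h]$ of sums on the shifted lattices $y_j+s$. Replacing $\phi_0(y_j+s)$ by $\phi_0(y_j)$ in such a sum changes the corresponding potential by at most $h$ and produces $\Phi(x-s)$. It follows that $|\Phi-S\phi_0|\le5h/2$.

Next we truncate the sum. Let $x=y_i$ lie at least $\rho$ from both ends of the window. A term with $z=|x-y_j|\ge4$ is at most $e^{-(z^2/2-z)/\sigma^2}\le e^{-z^2/4}$ times the term $j=i$. The terms outside the window thus have relative weight at most

$$\frac2h\int_\rho^\infty e^{-z^2/4}dz\le h^2 .$$

Since $\sigma^2/t\le1/h$, dropping them changes $\Phi$ by at most $h$. Replacing $\phi_0(y_j)$ by $\hat\phi_j$ in the remaining terms changes it by at most $\delta$.

Appendix A evaluates all the truncated sums to relative error $\mathcal O(h^2)$ with a Boolean circuit of size $\tilde{\mathcal O}(M)$. We therefore obtain

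$$\phi(y_i,t)\ \textit{ to error }\ \delta+\mathcal O(h)\ \textit{ with }\ \tilde{\mathcal O}(M)\ \textit{gates} \tag{18}$$

at all these points together. The huge range of $\psi$ costs little here, because it is held in floating-point exponents.

### C. Retrieving the velocity field

Take the unit interval to be $[0,1]$, with points $x_k=kh$. We hold values within $\delta'=\mathcal O(h)$ of $\phi(x_k,t)$. Their difference quotients may have errors of order one and a large total variation, so we regularize them in two passes.

The first pass runs from left to right and clips each value to within $h$ of its already clipped predecessor. Call the results $\bar\phi_k$. They still have error at most $\delta'$. Indeed, a value that is lowered keeps its upper bound, and by induction it satisfies

$$\bar\phi_{k+1}=\bar\phi_k+h\ge\phi(x_k,t)-\delta'+h\ge\phi(x_{k+1},t)-\delta' .$$

A value that is raised is treated in the same way.

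The second pass computes the lower convex hull $\check z_k$ of $z_k:=x_k^2/2-\bar\phi_k$. By Eq. (6), the sequence $x_k^2/2-\phi(x_k,t)-\delta'$ is convex. It lies below $z_k$, and hence below $\check z_k$. Since also $\check z_k\le z_k$, the numbers $x_k^2/2-\check z_k$ are within $\delta'$ of $\phi(x_k,t)$. We define $v$ on the $k$th cell as their difference quotient,

$$v_k:=x_k+\frac h2-\frac{\check z_{k+1}-\check z_k}{h}.$$

Suppose that this cell belongs to the hull edge from $x_i$ to $x_j$, with $i\le k<j$. The slope of the edge is at most $(z_{i+1}-z_i)/h\le x_i+h/2+1$. It is at least $(z_j-z_{j-1})/h\ge x_{j-1}+h/2-1$. Therefore $|v_k|\le1$. Convexity gives $v_{k+1}-v_k\le h$, so $v$ has total variation at most 4. Equation (11) holds with $\delta=2\delta'+2h$. Both passes take $\tilde{\mathcal O}(1/h)$ gates (Appendix A).

Now consider the local average

$$Y(\alpha,a):=\int_a^{a+1}F\big(u^{(\alpha)}(x+r_1,t),\dots,u^{(\alpha)}(x+r_n,t)\big)\,dx . \tag{19}$$

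We run the three steps on each interval $[a+r_i,a+r_i+1]$, with failure probability $p/n$, and average $F$ over the $1/h$ cells. By Eq. (12), the result $\hat Y\in[-1,1]$ satisfies

$$|\hat Y-Y(\alpha,a)|\le C\Lambda h \tag{20}$$

with probability at least $1-p$, where $C\ge4$ is an absolute constant. The cost is $\tilde{\mathcal O}(n/h)$ queries and gates.

### D. Taking spatial and ensemble averages

The quantity $P_F$ is the mean of $Y(\alpha,a)$ over $\alpha$ and $a\in[0,L)$. Since $|\partial_aY|\le2$, restricting $a$ to a uniform mesh of spacing at most $\epsilon/8$ changes this mean by at most $\epsilon/4$.

Estimating the mean of $\hat Y$ directly would take about $1/\epsilon$ calls, each costing about $n\Lambda/\epsilon$. We avoid this product with the multilevel method [12] in its quantum form [13]. As in Ref. [14], each level itself contains a quantum subroutine.

Set $J=\lceil\log_2(8/\epsilon)\rceil$ and $p=\epsilon/(48J)$. For $1\le j\le J$, let $Y_j$ be the estimate $\hat Y$ at the largest dyadic $h\le2^{-j}/(C\Lambda)$, and put $Y_0=0$. To define $\Delta_j$, draw $(\alpha,a)$, compute $Y_j$ and $Y_{j-1}$ for this same pair, and clip their difference to $[-3\cdot2^{-j},3\cdot2^{-j}]$. By Eq. (20) the clipping acts with probability at most $2p$, and it then changes the value by at most 2. The unclipped means telescope, so

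$$\Big|\sum_{j=1}^J\mathbb E\Delta_j-\mathbb EY\Big|\le4Jp+2^{-J}+2p\le\frac\epsilon4 . \tag{21}$$

We defer all measurements and perform the arithmetic reversibly, which makes the procedure for $\Delta_j$ a unitary circuit. We estimate its mean to error $\epsilon/(2J)$ with failure probability $1/(3J)$. Because $|\Delta_j|\le3\cdot2^{-j}$, this takes

$$\mathcal O\left(\frac{2^{-j}J\log J}{\epsilon}\right)\ \textit{calls, each of cost }\ \tilde{\mathcal O}(n\Lambda2^j). \tag{22}$$

The sum of the $J$ estimates is within $\epsilon$ of $P_F$ with probability at least $2/3$.

## IV. Discussion

### A. Total complexity

The powers of $2^j$ cancel in Eq. (22). Using Eq. (16) and summing over $j$, we reach the main result. *For every $\nu\ge0$, $t>0$, $L$, $N_x$, $N_{\rm en}$, and $\epsilon\le1/2$, the quantity $P_F$ can be estimated to error $\epsilon$, with probability at least $2/3$, using*

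$$\mathcal O\left(\frac{n\Lambda}{\epsilon}\log^6\frac{n\Lambda}{\epsilon}\right)\ \textit{queries to }O_u\quad\textit{and}\quad\tilde{\mathcal O}\left(\frac{n\Lambda}{\epsilon}\right)\ \textit{other gates.} \tag{23}$$

The constant in the query bound is absolute, and the circuit uses no quantum random access memory. For $P^{(n)}/U^n$ the cost is $\tilde{\mathcal O}(n^3/\epsilon)$.

For comparison, the gate count of Ref. [5] is proportional to $\nu t/\Delta x^2$, which grows as $N_x^2$ at a fixed physical time. It also contains a coarse-graining factor that is exponential in $n$. Equation (23) has neither factor and no perturbative bias.

Replacing quantum mean estimation by sampling gives a classical algorithm. The loading step then costs $\tilde{\mathcal O}(M^2)$, and level $j$ needs $\tilde{\mathcal O}(4^{-j}/\epsilon^2)$ samples. The total is

$$\tilde{\mathcal O}(n\Lambda^2/\epsilon^2)\ \textit{classical operations.} \tag{24}$$

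Both powers of $\epsilon$ are optimal. For small $\eta$, estimating the mean $\bar z$ of $N\ge\eta^{-2}$ bits $z_j$ to error $\eta$ takes $\Omega(1/\eta)$ quantum queries [15] and $\Omega(1/\eta^2)$ classical queries [16]. The ensemble of constant flows $u^{(\alpha)}=z_\alpha$ has $P^{(n)}=\bar z$, so these bounds apply when $N_{\rm en}\ge\epsilon^{-2}$.

They also apply to a single realization on a fine grid. Let $N\ge\epsilon^{-2}$ be a power of two, and set $u_{0,j}=1-z_{j\bmod N}/n$. Its potential is within $N\Delta x$ of that of the constant flow $1-\bar z/n$. For large $N_x$, Eqs. (4) and (13) give $|P^{(n)}-(1-\bar z/n)^n|\le\epsilon$. The derivative of $(1-\bar z/n)^n$ has magnitude at least $1/e$, so an estimate of $P^{(n)}$ determines $\bar z$ to within $2e\epsilon$.

The worst-case quantum advantage is therefore quadratic, up to logarithms, for every $n$, separation, time, and viscosity. There is no exponential advantage in $N_x$ for this input. Table I collects these bounds and those derived next.

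| Input | Upper bound | Lower bound |
|---|---|---|
| Velocity values, quantum | $\tilde{\mathcal O}(1/\epsilon)$ | $\Omega(1/\epsilon)$ |
| Velocity values, classical | $\tilde{\mathcal O}(1/\epsilon^2)$ | $\Omega(1/\epsilon^2)$ |
| Amplitudes of $u_0$ | $\tilde{\mathcal O}((1+L/\ell)/\epsilon)$ | not studied |
| Amplitudes of $\partial_x\psi_0$ | $e^{\kappa{\rm Re}+\mathcal O(\sqrt{\rm Re})}$ | $\Omega(e^{(\kappa-\mathcal O(\epsilon)){\rm Re}})$ |

TABLE I. Worst-case numbers of queries at fixed $n$. The last two rows concern a single realization. The last row is for $I^{(2)}$ at fixed $\epsilon$ and $Ut/L$, with $\kappa$ given in Eq. (29).

### B. Amplitude-encoded initial conditions

Suppose now that we have controlled access to a unitary, and its inverse, that prepares $|g\rangle\propto\sum_jg_j|j\rangle$. The vector $g$ is real, and its root mean square $g_{\rm rms}$ is known. A Hadamard test between $|g\rangle$ and the uniform superposition gives the outcome $(j,\pm)$ with probability $p_{j\pm}=(1\pm g_j/g_{\rm rms})^2/(4N_x)$. Hence

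$$g_j\Delta x=Lg_{\rm rms}\,(p_{j+}-p_{j-}). \tag{25}$$

Van Apeldoorn [17] showed that all $N$ outcome probabilities of a circuit can be estimated simultaneously to error $\eta$, with failure probability $p$, using $\eta^{-1}{\rm polylog}(N/\eta p)$ calls. Choose a power of two $N_c\le N_x$ and put $D=1+\log_2N_c$. For each $0\le l<D$, apply this result to the sign and the leading $l$ bits of $j$, with error $\eta/(2D)$ and failure probability $1/(3D)$. Summing over dyadic intervals as in Sec. III A gives $\int_0^xg\,dy$ to error $\eta Lg_{\rm rms}$ at all multiples $x\le L$ of $L/N_c$. The cost is $\eta^{-1}{\rm polylog}(N_c/\eta)$ queries.

#### 1. Velocity field

Let $g=u_0$, and take $N_c=\min(N_x,2^{\lceil\log_2(1/\eta)\rceil})$. Linear interpolation gives $\phi_0$ on $[0,L]$ to error $2\eta L$. We extend it using $\phi_0(x+L)=\phi_0(x)+\phi_0(L)$. On a window of length $R$ the error is then $\mathcal O(\eta(L+R))$, up to an additive constant.

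Choose $h$ of order $\epsilon/\Lambda$ and $\eta=h/(L+R)$. The steps of Secs. III B and III C and the spatial average can now be carried out classically. We need

$$\tilde{\mathcal O}\left(\frac\Lambda\epsilon\Big(1+\frac L\ell\Big)\right)\ \textit{queries.} \tag{26}$$

Since $\ell\ge Ut$, this is uniform in ${\rm Re}$. The same measurement record serves all separations at once.

#### 2. Cole–Hopf field

Let $\nu>0$, and let $u_0$ have zero mean, so that $\psi_0$ is periodic. Here $u_0$ need not be constant on cells. We take $g_j$ to be the cell average of $\partial_x\psi_0$, which is the oracle of Ref. [5] with the derivative discretized by a forward difference. We also assume that $\psi_0(0)$ is known. Some such number is needed, because adding a constant to $\psi_0$ changes the flow but not $g$. Let $\chi\ge1$ be a known bound with

$$\frac{2\nu\,g_{\rm rms}}{U\min_x\psi(x,t)}\le\chi . \tag{27}$$

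Choose the smallest $N_c$ with $w:=L/N_c\le\min(h,\nu)$, assuming that the grid is this fine. The step function formed from the exact nodal values of $\psi_0$ lies within a factor $e^{\pm w/2\nu}$ of $\psi_0$, and the heat flow preserves these bounds. Its potential at time $t$ is thus within $w$ of $\phi$. Its values at time $t$ are at least $\psi_*/2$, where $\psi_*:=2\nu g_{\rm rms}/\chi$.

The estimated step function differs from the exact one by at most $\eta Lg_{\rm rms}$, both before and after the heat flow. We evolve it classically, raise all values below $\psi_*/2$ to $\psi_*/2$, and take the logarithm. The error in $\phi(\cdot,t)$ is at most

$$w+2\nu\,\frac{2\eta Lg_{\rm rms}}{\psi_*}=w+2\eta\chi L .$$

With $\eta=h/[\chi(1+L)]$ this is $\mathcal O(h)$, and Sec. III C applies. We obtain $P_F$ to any accuracy $\epsilon$ with

$$\tilde{\mathcal O}\left(\chi\,\frac\Lambda\epsilon\Big(1+\frac L\ell\Big)\right)\ \textit{queries,} \tag{28}$$

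where the hidden logarithms include that of ${\rm Re}$. One may always take $\chi=e^{{\rm Re}/4}$, since $\phi_0$ varies by at most $UL/2$. At moderate Reynolds number, $\chi$ is thus a constant.

At large Reynolds number the exponential growth is unavoidable. Put $\theta:=Ut/L$ and

$$\kappa(\theta):=\begin{cases}(1-\theta)/4,&\theta\le1/2,\\[2pt] 1/(16\theta),&\theta\ge1/2.\end{cases} \tag{29}$$

Let $Q$ be the optimal worst-case number of queries to this oracle for estimating $I^{(2)}/U^2$ to error $\epsilon$ with probability $2/3$. Fix $\theta$ and a sufficiently small $\epsilon$. Appendix B proves that, for large ${\rm Re}$ and sufficiently fine grids,

$$\tfrac16\,e^{(\kappa(\theta)-C_\theta\epsilon){\rm Re}}\le Q\le e^{\kappa(\theta){\rm Re}+\mathcal O(\sqrt{\rm Re})}, \tag{30}$$

where $C_\theta$ depends only on $\theta$. The lower bound also holds for a black box preparing $|\psi_0\rangle$, the state used in Ref. [7]. Comparison with Eq. (26) shows that the exponential cost is caused by the encoding.

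### C. Validity of the assumptions and generalization

#### 1. Normalization and memory

Our error in $P^{(n)}$ is $\epsilon U^n$. For even $n$, estimating the ratio $P^{(n)}/I^{(n)}$ to error $\epsilon$ costs a further factor of order $U^n/I^{(n)}$. This factor is large for a strongly decayed flow, where the perturbative method [5] may remain preferable. Moments of velocity gradients are not covered.

The circuit behind Eq. (23) uses $\tilde{\mathcal O}(n\Lambda/\epsilon)$ qubits. For a single realization, one can instead apply Sec. III A once to a window covering the whole box, measure, and continue classically. This takes the number of queries in Eq. (26) and only polylogarithmically many qubits.

#### 2. Random forcing

Consider kicked Burgers turbulence [18]. Periodic random fields $f_k^{(\alpha)}(x)$ are added to $u$ at the times $kt/K$ for $1\le k<K$. They are supplied by oracles of the form (14). Let $U$ bound the speed throughout the evolution, and define $\ell$ with $t/K$ in place of $t$.

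A kick adds an antiderivative of $f_k$ to $\phi$. We load these antiderivatives and $\phi_0$ on a window with margins $K\rho$, and alternate additions with the integration step. Equation (18) does not amplify its input error, so the final error is $\mathcal O(Kh)$. Equation (6) holds after the last integration, so Secs. III C and III D are unchanged. There are $K$ stages, the window is $K$ times longer, and $h$ must be $K$ times smaller. The cost is

$$\tilde{\mathcal O}(K^3n\Lambda/\epsilon)\ \textit{queries and gates,} \tag{31}$$

again uniformly in ${\rm Re}$.

#### 3. Smooth initial conditions

For a single realization at fixed $L/\ell$, smoothness reduces the number of queries. Let $u_0$ have a known Hölder bound with exponent $s-1\in(0,1]$, and let the grid be fine. Read $u_0$ on a mesh of spacing $w$ and subtract the resulting step function. The remainder is $\mathcal O(w^{s-1})$. After rescaling it, Sec. III A gives its antiderivative to error $\mathcal O(h)$ with $\tilde{\mathcal O}(w^{s-1}/h)$ queries, or the square of this number classically.

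Balancing against the $\mathcal O(1/w)$ initial queries gives $\tilde{\mathcal O}(\epsilon^{-1/s})$ quantum and $\tilde{\mathcal O}(\epsilon^{-1/(s-1/2)})$ classical queries at fixed $F$. These are the exponents found in Ref. [8] for the inviscid energy-loss rate. As upper bounds, they now hold for every multi-point function and viscosity.

#### 4. Other nonlinearities

Replace $u\partial_xu$ by $\partial_xH(u)$, where $H$ is smooth, $H''\ge c>0$, and $|H'|\le1$ on $[-1,1]$. Take units with $U=t=1$ and assume $2\nu\le1$. The maximum principle gives $|u|\le1$ and $\partial_xu\le1/c$ [9]. Equation (7) holds with $|v|\le1$ and with $v^2/2$ replaced by the Legendre transform of $H$ [10].

By that formula, two 1-Lipschitz potentials that agree to within $\delta$ on $[x-\rho,x+\rho]$ give values of $\phi(x,t)$ that differ by at most

$$\delta+2\,\mathbb E\max(|W_1|+1-\rho,0)=\delta+\mathcal O(h).$$

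We may therefore clip the loaded potential as in Sec. III C, interpolate it, extend it by constants, and evolve it with any convergent scheme. This uses no queries. The remaining steps apply with $x^2/2c$ in place of $x^2/2$. The query bound in Eq. (23) thus persists, with a constant depending on $c$. We do not claim the gate bound in this case.

## V. Conclusion

We have shown that multi-point functions of Burgers flow can be estimated at any Reynolds number with $\tilde{\mathcal O}(n^3/\epsilon)$ queries and gates. The algorithm admits a mean flow and ensemble averages, and it extends to random kicks. Its quadratic advantage in $\epsilon$ is the best possible for velocity queries. With the Cole–Hopf state as a black-box input, the readout can also be made non-perturbative, but its worst-case cost grows exponentially at the rate $\kappa(\theta)$.

It remains open whether a gate count nearly linear in $1/\epsilon$ is possible for forcing that is continuous in time, and in more than one spatial dimension.

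## Appendix A: Fast evaluation of the heat kernel sums

We combine the expansion of the fast Gauss transform [19] with a truncation based on a convex hull. Imbach and Moroz [20] use the latter idea to evaluate polynomials in floating-point arithmetic. We give a direct construction because we need a circuit.

Let $b=\sigma/h$, which is an integer with $1\le b\le M$. Up to a known prefactor, the sums of Sec. III B are

$$Z_i=\sum_{j=0}^Me^{-E_{ij}},\qquad E_{ij}=\frac{(i-j)^2}{2b^2}+\frac{t\hat\phi_j}{\sigma^2}. \tag{A1}$$

For any integer $i$, let $j^*(i)$ be the smallest minimizer of $E_{ij}$. It is a point where a line of slope $i$ supports the lower convex hull of $j^2/2+t\hat\phi_j/h^2$. Hence $j^*$ is nondecreasing. One scan with a stack constructs the hull, and a second scan gives all required values of $j^*$ [21].

For any $i'$ and $j'=j^*(i')$, we have

$$E_{ij}-E_{ij'}=E_{i'j}-E_{i'j'}+\frac{(i'-i)(j-j')}{b^2}\ge\frac{(i'-i)(j-j')}{b^2}. \tag{A2}$$

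Put $B=\lceil\ln(M/h^2)\rceil$, and consider the block $kb\le i<(k+1)b$. Apply Eq. (A2) with $i'=(k-1)b$ and with $i'=(k+2)b$. It shows that every term whose index $j$ lies outside

$$\mathcal W_k=\big[\,j^*((k-1)b)-Bb,\ \ j^*((k+2)b)+Bb\,\big]$$

is at most $e^{-B}Z_i$. Dropping such terms causes a relative error $\mathcal O(h^2)$. Since $j^*$ is monotone, the lengths of the $\mathcal W_k$ sum to at most $3M+\mathcal O(BM)$. Covering each $\mathcal W_k$ by blocks of length $b$ therefore gives $\mathcal O(BM/b)$ pairs of blocks.

Within a pair, write $i=i_0+b\xi$ and $j=j_0+b\zeta$ with $\xi,\zeta\in[0,1)$. Expanding the square gives $e^{-E_{ij}}=\lambda_i\mu_je^{\xi\zeta}$ with $\lambda_i,\mu_j>0$. The first $2B$ Taylor terms of $e^{\xi\zeta}$ have relative error at most $1/(2B)!\le h^2$. We compute the $2B$ moments $\sum_j\mu_j\zeta^l$ and then evaluate the resulting polynomial for each $i$. This takes $\mathcal O(Bb)$ operations per pair and $\mathcal O(B^2M)$ in total.

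All summands are nonnegative, so there is no cancellation. The logarithms of all nonzero factors are bounded in magnitude by ${\rm poly}(M)$. Floating-point numbers with $\mathcal O(\log M)$ bits in both mantissa and exponent therefore give relative error $\mathcal O(h^2)$.

The endpoints of $\mathcal W_k$ move monotonically, and all data are accessed by sequential scans or through a stack. The computation thus takes $\tilde{\mathcal O}(M)$ steps on a multitape Turing machine. The two passes of Sec. III C likewise take $\tilde{\mathcal O}(1/h)$ steps. Finally, $T$ steps of such a machine can be simulated by a Boolean circuit of size $\mathcal O(T\log T)$ [22].

## Appendix B: Exponential cost of the Cole–Hopf encoding

Here we use units with $L=U=1$, so that $t=\theta$ and $\psi=e^{-k\phi}$ with $k={\rm Re}/2$. Let $d(x)$ be the distance from $x$ to the nearest integer. The Hopf–Lax formula commutes with minima and gives $S_{\theta,0}d=q\circ d$, where

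$$q(z)=\begin{cases}z^2/2\theta,&0\le z\le\theta,\\ z-\theta/2,&z\ge\theta.\end{cases}$$

Set $A:=q(1/2)=2\kappa(\theta)$, which lies in $(0,1/2)$.

**Upper bound.** If $y_*$ minimizes $\phi_0$, then $\phi_0\le\phi_0(y_*)+d(\cdot-y_*)$. Monotonicity and Eq. (8) give $\phi(x,t)\le\min\phi_0+A+\sigma$. Also $g_{\rm rms}\le k\max\psi_0$. Equation (27) therefore holds with

$$\chi=e^{k(A+\sigma)}=e^{\kappa{\rm Re}+\sqrt{\theta{\rm Re}/2}},$$

and Eq. (28) gives the upper bound in Eq. (30).

**Lower bound.** We construct two flows with different energies and nearly identical input states. Shift the coordinate so that the known value of $\psi_0$ is the one at $x=1/2$. Put $w=1/2-A$, fix a dyadic rational $c_1\in[w/3,w/2]$, and let $0<\gamma\le w/8$. For $c\in\{0,c_1\}$, define

$$\phi_0^{(c)}(x)=\min\{\tfrac12-d(x),\ A,\ A-\gamma+d(x-c)\}. \tag{B1}$$

This periodic, 1-Lipschitz potential has a plateau on $d(x)\le w$, with a notch of depth $\gamma$ at $c$. At zero viscosity it evolves into

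$$\phi^{(c)}(x,\theta)=\min\{q(\tfrac12-d(x)),\ A-\gamma+q(d(x-c))\}. \tag{B2}$$

Convexity of $q$ gives $A-q(1/2-d(x))\ge2A\,d(x)$. For $c=c_1$, at least one of $d(x)$ and $d(x-c_1)$ is at least $c_1/2$. The second entry of Eq. (B2) is therefore never the smaller one, provided that $\gamma<\min\{Ac_1,q(c_1/2)\}$. This notch has been absorbed by a shock.

For $c=0$, the second entry is the smaller one on $d(x)<x_*$, where

$$A-q(\tfrac12-x_*)+q(x_*)=\gamma .$$

The left side is increasing and lies between $2Ax_*$ and $2x_*$, so $\gamma/2\le x_*\le\gamma/(2A)$. On this interval the two flows have $u^2=q'(d(x))^2$ and $u^2=q'(1/2-d(x))^2$. As $\gamma\to0$, these tend uniformly to $0$ and $q'(1/2)^2>0$. Elsewhere the flows agree. For small $\gamma$, their values of $I^{(2)}$ thus differ by at least $\gamma q'(1/2)^2/2$.

We choose $\gamma=6\epsilon/q'(1/2)^2$, so that the gap is at least $3\epsilon$. By Eqs. (8) and (13), viscosity changes each value by $\mathcal O(\sigma/\theta)$, which vanishes as ${\rm Re}\to\infty$. For large ${\rm Re}$ the gap exceeds $2\epsilon$, and the algorithm must distinguish the two inputs.

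On a fine grid the two notches are translates by a whole number of cells. The inputs then have the same $g_{\rm rms}$ and the same known value of $\psi_0$. Direct integration gives

$$\|\partial_x\psi_0^{(0)}-\partial_x\psi_0^{(c_1)}\|_2^2\le2k\,e^{-2k(A-\gamma)},\qquad\|\partial_x\psi_0^{(c)}\|_2^2\ge k(1-e^{-2kA}). \tag{B3}$$

Cell averaging does not increase the first quantity. It leaves the second at least $k/2$ for large ${\rm Re}$ and a fine grid. The normalized states are thus at distance at most $\eta=2e^{-k(A-\gamma)}$.

Choose the two preparation unitaries to differ by the rotation in the plane of these states. They are then within $\eta$ in operator norm. By the hybrid argument [23], the final states of a $Q$-query algorithm are within $Q\eta$. Success probability $2/3$ on both inputs requires $Q\eta\ge1/3$. This is the lower bound in Eq. (30), with $C_\theta=3/q'(1/2)^2$.

On the slopes and in the notches, $\psi_0=|\partial_x\psi_0|/k$. Both estimates in Eq. (B3) therefore hold for $\psi_0$ itself after division by $k^2$, and the same bound follows for an oracle preparing $|\psi_0\rangle$.
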